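# The Divergence Between Chaotic Attractors at Small Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the $q$-divergence between two planar chaotic attractors behaves as the box size $\varepsilon$ tends to zero. For two dissipative Hénon maps with different parameters, however close, we prove that any two ergodic measures of positive entropy are mutually singular. The divergence therefore tends to its largest possible value. The proof rests on a formula for the dimension of the set where the unstable manifolds of two analytic maps meet. For uniformly hyperbolic attractors we also obtain rates: a power law when the attractors are transversal, and a Kullback–Leibler distance proportional to $\ln(\delta/\varepsilon)$ when a parameter of an Anosov map changes by $\delta$.

---

Two time series can be compared by embedding them in the same space and measuring the difference between the resulting distributions of points. Cross-correlation sums [1], kernel distances [2] and transport distances [3] have been used in this way to classify signals and to test stationarity. Diambra [4] proposed the symmetrized Havrda–Charvát divergence $D_q$ at resolution $\varepsilon$. For two Hénon attractors with nearby parameters he found numerically a complicated dependence on $\varepsilon$, whose limit was left undetermined.

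The closest rigorous results ask whether the two distributions can be *equal*. Equal delay distributions imply conjugate dynamics, for typical observables and large enough embedding dimension [5]. For polynomial automorphisms of the plane, the strongest results are those of Cantat and Dujardin [6, Theorem 12.6] and Dujardin [7, Theorem 2.2], which build on Lamy [8]. If a positive-entropy measure of a non-conservative automorphism is also preserved by a second automorphism, the two maps satisfy a relation $f^n=g^m$. Such theorems exclude a zero divergence but allow an arbitrarily small one. As for rates, Chigarev, Kazakov and Pikovsky [9] computed the scaling for an attractor and a repeller with orthogonal fractal structures. They found numerically that it is a good approximation in non-orthogonal examples.

In this paper we show that chaotic measures of different dissipative Hénon maps have no common part at all. This strengthens inequality to mutual singularity, much as Host's theorem [10] does for the maps $\times2$ and $\times3$. The common part of two measures need not be invariant under either map, and our argument is geometric. We then prove that the orthogonality formula of [9] is exact for transversal hyperbolic attractors, and we find the scaling law for nearby Anosov maps.

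We work in the plane or on the torus. Let $\mu,\hat\mu$ be probability measures; a hat will always mark the second system. Let $p_\varepsilon(z)$ be the $\mu$-mass of the square of side $\varepsilon$ centered at $z$. The box sums, averaged over the position of the grid, are

$$
S_\varepsilon(q,r)=\varepsilon^{-2}\!\int p_\varepsilon^{\,q}\,\hat p_\varepsilon^{\,r}\,dz,\qquad Z_\varepsilon(q)=\varepsilon^{-2}\!\int p_\varepsilon^{\,q}\,dz .
$$

For $q>0$ the divergence of [4] is

$$
D_q(\varepsilon)=\frac{S_\varepsilon(q,1-q)+S_\varepsilon(1-q,q)-2}{q-1},\qquad
D_1(\varepsilon)=\varepsilon^{-2}\!\int(p_\varepsilon-\hat p_\varepsilon)\ln\frac{p_\varepsilon}{\hat p_\varepsilon}\,dz. \tag{1}
$$

Unlike [4], we keep the boxes charged by only one measure. For $q\ge1$ they contribute $+\infty$. For $q<1$ they make no difference, and $D_q\le 2/(1-q)$. We write $A\asymp B$ when $A/B$ lies between two positive constants.

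Let $f$ be a real-analytic diffeomorphism. We call $\mu$ *chaotic* if it is invariant, ergodic, compactly supported, and has entropy $h>0$. By Ruelle's inequality its Lyapunov exponents are $\chi$ and $-\chi'$, with $\chi,\chi'\ge h$. We call it *dissipative* if $\chi<\chi'$, and we put

$$
s=h/\chi',\qquad d_1=h/\chi+h/\chi'. \tag{2}
$$

A natural (SRB) measure has $h=\chi$, so that $d_1=1+s$ is the Kaplan–Yorke dimension. We use three known facts.

- **(F1)** The pointwise dimension of $\mu$ is $d_1$ almost everywhere [11].
- **(F2)** The conditional measures on unstable and stable manifolds have pointwise dimensions $h/\chi$ and $s$ [12]. A set of positive conditional measure thus has at least that Hausdorff dimension.
- **(F3)** Countably many compact Pesin blocks carry $\mu$. On each block the local unstable manifolds are real traces of holomorphic discs, which have uniform size and vary continuously. Two discs that meet coincide near the meeting point. The global unstable manifold, or *leaf*, $W(x)$ is the union of the images under $f^n$ of the local manifolds at $f^{-n}x$. Backward iteration shrinks every compact arc of it to zero length [13, Sec. 2].

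**Theorem 1.** *To every real-analytic $f$ and chaotic $\mu$ one can assign a union of leaves $U$, of full measure and depending only on $(f,\mu)$, with the following properties. Take any two such systems, and suppose that no leaf of $U$ shares an arc with a leaf of $\hat U$.*

*(a) One has*

$$
\dim_H(U\cap\hat U)\le s+\hat s, \tag{3}
$$

*with equality if some leaf of $U$ crosses some leaf of $\hat U$ transversally.*

*(b) If both measures are dissipative, they are mutually singular, and*

$$
\lim_{\varepsilon\to0}D_q(\varepsilon)=\begin{cases}2/(1-q),&0<q<1,\\ \infty,&q\ge1.\end{cases} \tag{4}
$$

No uniform hyperbolicity is assumed, and tangencies of any finite order are allowed. Dissipation cannot be dropped from (b), since different area-preserving Anosov maps share Lebesgue measure.

*Proof.* We first describe the leaves locally. Fix $\eta\in\{1/2,1/3,\dots\}$ and put $\theta=(1-\eta)/(1+\eta)$. By (F3), each block has a radius $R$ and a finite partition into pieces of the following kind. In suitable orthonormal coordinates $(t,y)$, the points of a piece have $|t|<\eta R/4$. Their discs contain graphs $y=\varphi(t)$ over the complex disc $|t|<R$, with $|\varphi|<1/2$ and $|\varphi'|<1$. We call $\varphi(0)$ the *label*, and the real graph over $|t|<\eta R/2$ the *plaque*.

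Two distinct graphs $\varphi,\psi$ of a piece are disjoint, so $-\ln|\varphi-\psi|$ is positive and harmonic. If their labels differ by $\Delta$, Harnack's inequality on $|t|\le\eta R$ and Cauchy's estimates give, on the plaques,

$$
\Delta^{1/\theta}\le|\varphi(t)-\psi(t)|\le\Delta^\theta,\qquad \|\varphi-\psi\|_{C^k}\le C_k\Delta^\theta. \tag{5}
$$

This is the familiar argument for Hölder continuity of holomorphic motions [14].

Let $A_m$ be the set of points $z$ with $\mu(B(z,r))\ge r^{d_1+\eta}$ for all $r<1/m$. Call $x$ *good* if the following hold for every $\eta$ and every piece containing $x$.

1. There is an $m$ such that, for all $r<1/m$, the plaque of $x$ contains at least $r^{-h/\chi+\eta}$ points of $A_m$ at mutual distance at least $r$.
2. For every $r>0$, the points of the piece whose labels are within $r$ of the label of $x$ have positive measure.

Almost every point is good. Condition 2 says only that the label lies in the support of the distribution of labels. For condition 1, the sets $A_m$ increase to full measure by (F1). So for almost every $x$, some $A_m$ meets the plaque in a set of positive conditional measure. By (F2), this set has lower box dimension at least $h/\chi$.

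Let $X$ be the full-measure set of points whose whole orbit is good and whose backward orbit returns infinitely often to some block. Put $U=\bigcup_{x\in X}W(x)$. For $x\in X$ and every $\eta$, the leaf $W(x)$ is the union of the images under $f^n$ of the plaques of the points $f^{-n}x$.

Next we count plaques, by a covering form of an inequality of Ledrappier and Young [12]. Fix a piece and an $m$, and consider the plaques that satisfy condition 1 with this $m$. By (5), plaques whose labels differ by at least $(2r)^\theta$ are at distance at least $r$. An $r$-separated subset of $A_m$ has at most $(r/2)^{-d_1-\eta}$ points, and each plaque supplies $r^{-h/\chi+\eta}$ of them. Hence there are at most $Cr^{-s-2\eta}$ labels with this separation.

By (5) again, this family of plaques has upper box dimension at most

$$
s_\eta=(s+2\eta)/\theta^2
$$

in every $C^k$ norm. The same holds for its image under $f^n$. Thus $U$ is covered by countably many families $\Gamma$ of open arcs of leaves, each of dimension at most $s_\eta$ in every $C^k$ norm.

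We now prove (3). Take two such families $\Gamma,\hat\Gamma$ and a common point of two arcs $\gamma\in\Gamma$ and $\hat\gamma\in\hat\Gamma$. Near this point both arcs are graphs over one axis. Their difference $F$ is analytic and, by hypothesis, not identically zero. It therefore vanishes to a finite order $k\ge1$, so that $F^{(k-1)}=0$ and $F^{(k)}\ne0$ at the point.

For all pairs of arcs that are $C^k$-close to $(\gamma,\hat\gamma)$, the derivative $F^{(k)}$ stays away from zero on a fixed small interval. There $F^{(k-1)}$ has at most one zero, and this zero is a Lipschitz function of the pair in the $C^k$ norm. Every nearby contact of order $k$ occurs at that zero.

The space of pairs of arcs with a marked contact of order $k$ is separable, so countably many such neighborhoods cover it. The contacts of all orders thus form a countable union of Lipschitz images of subsets of $\Gamma\times\hat\Gamma$. Their Hausdorff dimension is at most $s_\eta+\hat s_\eta$. Letting $\eta\to0$ gives (3).

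For the equality, let $z$ be a transversal crossing. It lies on the image under $f^n$ of the plaque of some $x\in X$. Let $Y$ consist of the points of $X$ in the same piece whose labels are within $r$ of that of $x$, and let $T$ be their set of labels.

By condition 2, $\mu(Y)>0$. Hence $Y$ has positive conditional measure on a local stable manifold $V$, in every neighborhood of some point $y_0$ where $V$ is transversal to the plaque. By (5), the plaques of points near $y_0$ are $C^1$-close to that plaque. So two points of $Y\cap V$ near $y_0$ whose labels differ by $\Delta$ are within $C\Delta^\theta$ of each other. With (F2), this gives $\dim_H T\ge\theta s$.

Construct $\hat T$ in the same way. For small $r$, the iterated plaque of every label in $T$ crosses that of every label in $\hat T$ near $z$. By the first inequality in (5), both labels are $\theta$-Hölder functions of the crossing point. Therefore

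$$
\dim_H(U\cap\hat U)\ge\theta\dim_H(T\times\hat T)\ge\theta^2(s+\hat s).
$$

Letting $\eta\to0$ completes (a).

To prove (b), suppose that a nonzero measure lies below both $\mu$ and $\hat\mu$. By (F1) and the differentiation theorem for measures, its pointwise dimension equals both $d_1$ and $\hat d_1$ almost everywhere. It is carried by $U\cap\hat U$, so

$$
d_1=\hat d_1\le s+\hat s .
$$

But dissipation gives $s<d_1/2$ and $\hat s<\hat d_1/2$, a contradiction.

The measures are thus singular, and there are disjoint compact sets $K,\hat K$ with $\mu(K),\hat\mu(\hat K)>1-\eta$. For small $\varepsilon$ no box meets both. Merge the boxes meeting $K$ into one cell, and the others into a second cell. By convexity this can only lower $D_q$. The first cell has masses above $1-\eta$ and below $\eta$ for the two measures. As $\eta\to0$, the two-cell divergence tends to the value in (4). ∎

Our first example is the Hénon family $x_{n+1}=1-ax_n^2+bx_{n-1}$, with $ab\neq0$, acting on the delay vectors $(x_n,x_{n-1})$. It costs little to treat all *generalized Hénon maps*. These advance by one period a recurrence $x_n=P_n(x_{n-1})+b_nx_{n-2}$, where the real polynomials $P_n$, of degree at least two, and the real numbers $b_n\ne0$ are periodic in $n$.

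For such maps, almost every complex leaf is an injectively immersed copy of $\mathbb C$ [13, Proposition 2.6]. We add this condition to the definition of $X$. As in [8, 15], rigidity will come from the behavior at infinity.

**Theorem 2.** *If $f,\hat f$ are generalized Hénon maps and a leaf of $U$ shares an arc with a leaf of $\hat U$, then $f$ and $\hat f$ have a common iterate. In the Hénon family, $(a,b)=(\hat a,\hat b)$.*

*Consequently, for any two different Hénon maps with $|b|,|\hat b|<1$, every chaotic measure of the first is singular with respect to every chaotic measure of the second, and (3) and (4) hold.*

*Proof.* Let $\psi,\hat\psi:\mathbb C\to\mathbb C^2$ parametrize the two complex leaves. Let $\Omega$ be the open set of points near which $\psi=\hat\psi\circ\sigma$ with $\sigma$ holomorphic. It is nonempty because of the shared arc, and $\sigma$ is single-valued because $\hat\psi$ is injective.

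If $t\in\Omega$ tends to a boundary point $t_0$, then $\sigma(t)\to\infty$. Otherwise two germs of complex curves at $\psi(t_0)$ would have a non-isolated intersection, and $t_0$ would belong to $\Omega$. So near $t_0$ the function $1/\sigma$, extended by zero outside $\Omega$, is continuous. By Radó's theorem it is holomorphic, and $\Omega$ contains a punctured neighborhood of $t_0$.

The closure of $\Omega$ is therefore open, and equals $\mathbb C$. By Liouville's theorem, $\psi(\Omega)$ is unbounded. We obtain a sequence of points tending to infinity in $\mathbb C^2$, each with a bounded backward orbit under both maps.

Write $y_n=x_{-n}$ for the backward coordinates of a point, and renumber the coefficients so that

$$
y_n=P_n(y_{n+1})+b_ny_{n+2}.
$$

On a bounded backward orbit, for a large constant $C$,

$$
|y_{n+1}|^2\le C(1+|y_n|)\qquad(n\ge0). \tag{6}
$$

Indeed, if (6) fails, the recurrence gives $|y_{n+2}|\ge c|y_{n+1}|^2\ge2|y_{n+1}|$, with $c$ independent of $C$. Then (6) fails at the next step too, and the orbit escapes.

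Along our sequence each fixed $y_n$ tends to infinity. Otherwise (6) would bound $y_{n+1}$ on a subsequence, and the recurrence would then bound $(y_0,y_1)$.

We claim that $\hat y_n=\lambda_ny_n+\tau_n$ identically on $\mathbb C^2$, with real constants $\lambda_n\ne0$ and $\tau_n$. This holds for $n=0,1$, with $\lambda_n=1$ and $\tau_n=0$. If it holds for $n$ and $n+1$, then

$$
\hat b_n\hat y_{n+2}-\lambda_nb_ny_{n+2}=Q(y_{n+1}),\qquad
Q(t)=\lambda_nP_n(t)+\tau_n-\hat P_n(\lambda_{n+1}t+\tau_{n+1}).
$$

By (6), the left side is $O(|y_{n+1}|^{1/2})$ along our sequence. So the polynomial $Q$ is constant, which proves the claim for $n+2$.

It also follows that $P_n$ and $\hat P_n$ have the same degree $k_n\ge2$. With $\alpha_n,\hat\alpha_n$ their leading coefficients,

$$
\alpha_n\lambda_n=\hat\alpha_n\lambda_{n+1}^{k_n},\qquad b_n\lambda_n=\hat b_n\lambda_{n+2}. \tag{7}
$$

The first relation keeps $\ln|\lambda_n|$ bounded. Let $N$ be an even common period. By the second relation, $|\lambda_{n+N}/\lambda_n|$ depends only on the parity of $n$, so it equals one. Hence $\lambda_n$ takes finitely many values. So does $\tau_n$, because the coefficient of $t^{k_n-1}$ in $Q$ determines $\tau_{n+1}$ from $\lambda_n$ and $\lambda_{n+1}$.

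Let $g,\hat g$ be the iterates of $f,\hat f$ that advance $N$ steps. We have shown that $\hat g^{-j}g^j$ takes only finitely many values as $j\ge0$ varies. When two values agree, we get $g^l=\hat g^{\,l}$ for some $l>0$.

In the Hénon family, (7) reads $a\lambda_n=\hat a\lambda_{n+1}^2$ and $b\lambda_n=\hat b\lambda_{n+2}$. The first relation, for $n=0,1,2$, gives $a=\hat a$, then $\lambda_2^2=1$, then $\lambda_2=\lambda_3^2>0$. Thus $\lambda_2=1$ and $b=\hat b$.

Finally, $\chi'=\chi+\ln(1/|b|)$. So every chaotic measure is dissipative when $|b|<1$, and Theorem 1 applies. ∎

Since $h\le\ln2$ [16] and $h\le\chi$, we have the explicit bound $s\le\ln2/\ln(2/|b|)$. For the pair studied in [4], $(a,b)=(1.4,\,0.3)$ and $(1.35,\,0.31)$, this gives

$$
\dim_H(U\cap\hat U)<0.74
$$

for every choice of chaotic measures, although $U$ and $\hat U$ are unions of curves. Natural measures are known to exist for a set of parameters of positive measure [17]. When two of them have crossing leaves, the dimension is exactly $d_1+\hat d_1-2$.

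The limit (4) persists in every higher embedding dimension, since dropping coordinates can only lower $D_q$. It also gives a criterion for non-stationarity. Take two segments of a series, each typical for a chaotic measure of a dissipative Hénon map, and estimate $D_q$ with $q<1$ from box frequencies. By the ergodic theorem, the estimate tends to $D_q(\varepsilon)$ as the segments grow. Letting $\varepsilon\to0$ then gives $0$ if the measure is unchanged, and $2/(1-q)$ if the parameters have changed at all. One threshold therefore serves for changes of every size.

As our second example we take uniformly hyperbolic attractors, where the rate can be found. From now on the maps are $C^\infty$, the attractors are mixing with one-dimensional leaves, and $\mu,\hat\mu$ are the natural measures. For an Anosov map $f$ of the torus, let $\mu_*$ be the natural measure of $f^{-1}$, that is, the repeller measure. Let $\chi_*$ and $-\chi_*'$ be its exponents under $f$, and put

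$$
\kappa=\chi_*/\chi_*'-\chi/\chi' .
$$

Ruelle's inequality gives $\chi_*/\chi_*'\ge1\ge\chi/\chi'$. In particular $\kappa>0$ whenever $\mu$ is dissipative.

**Theorem 3.** *(a) Suppose that two such attractors intersect and that their unstable directions differ at every common point. Then, for $q,r>0$ and small $\varepsilon$,*

$$
S_\varepsilon(q,r)\asymp\varepsilon^2Z_\varepsilon(q)\hat Z_\varepsilon(r). \tag{8}
$$

*If both maps are Anosov, this holds for all real $q,r$.*

*(b) Let $f_\delta$ be a smooth family of Anosov maps of the torus, with $f=f_0$ and $\hat f=f_\delta$. Let $\omega(x)$ be the derivative, at $\delta=0$, of the angle of the unstable direction at $x$. If $\omega\ne0$ $\mu$-almost everywhere, then*

$$
D_1(\varepsilon)=\bigl(2\kappa+o(1)\bigr)\ln(\delta/\varepsilon)\qquad\text{as }\delta\to0,\ \ \delta/\varepsilon\to\infty. \tag{9}
$$

The hypothesis in (b) is generic. Conjugating $f_\delta$ by the time-$\delta$ flow of a vector field adds to $\omega(x)$ a nonzero linear function of the 1-jet of that field at $x$, and Fubini's theorem applies.

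The proof uses the following standard facts [18–21]. Their constants are uniform for maps near $f$, and $\mu,\mu_*$ depend continuously on the map.

- **(H1)** Locally the leaves are level curves of a $C^1$ submersion $\pi$, and $\mu$ is comparable to the product of arclength with a transversal measure $\nu$. Every leaf is dense in the attractor. Sliding a bounded distance along leaves is $C^1$ and changes $\nu$ by a bounded factor. In a smooth Anosov family, the stable and unstable directions are $C^1$ jointly in the point and the parameter.
- **(H2)** For an Anosov map, let $J^u_n(x)$ and $J^s_n(x)$ be the expansion and contraction over the $n$ steps ending at $x$. Let $n(x,r)$ be the first $n$ with $J_n^s(x)\le r$. Then $p_r(x)\asymp r/J^u_{n(x,r)}(x)$. In particular, $p_r(x)$ changes by a bounded factor if $r$ is doubled, if $x$ moves by $O(r)$, or if $x$ moves a bounded distance along its leaf.
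- **(H3)** Backward time averages of Hölder functions converge to their $\mu$-averages when the initial point has law $\mu$. They converge to their $\mu_*$-averages when it is uniform on a stable arc of length of order one. Deviations of any fixed size have exponentially small probability.

*Proof of (a).* Write $\nu(t,\varepsilon)=\nu([t-\varepsilon,t+\varepsilon])$. By (H1), locally,

$$
c\varepsilon\,\nu(\pi(z),c\varepsilon)\le p_\varepsilon(z)\le C\varepsilon\,\nu(\pi(z),C\varepsilon).
$$

The constants inside $\nu$ affect integrals of $\nu^q$ only by bounded factors, up to a slight change of the interval of integration. For $q>0$ this follows by covering an interval with boundedly many shorter ones. For $q\le0$ it follows from (H2).

Let $I$ be an interval whose interior contains the value of $\pi$ on some leaf of the attractor. Since leaves are dense, the attractor is covered by finitely many charts whose transversals slide into $I$. Hence

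$$
\varepsilon^q\int_I\nu(t,\varepsilon)^q\,dt\asymp\int p_\varepsilon^{\,q}\,dz=\varepsilon^2Z_\varepsilon(q).
$$

Near a common point, $(\pi,\hat\pi)$ is a $C^1$ coordinate system. The integral of $p_\varepsilon^q\hat p_\varepsilon^r$ over a coordinate rectangle is therefore comparable to the product of two such expressions, that is, to $\varepsilon^4Z_\varepsilon(q)\hat Z_\varepsilon(r)$. Finitely many rectangles cover the intersection of the attractors. Outside them the integrand vanishes for small $\varepsilon$. This proves (8).

*Proof of (b).* Put $L=\ln(\delta/\varepsilon)$. By (H2),

$$
D_1(\varepsilon)=\int\ln\frac{p_\varepsilon}{\hat p_\varepsilon}\,d\mu+\int\ln\frac{\hat p_\varepsilon}{p_\varepsilon}\,d\hat\mu+O(1). \tag{10}
$$

The conjugacy between $f$ and $\hat f$ moves points by $O(\delta)$. Along corresponding orbits, $J_n^u$ and $J_n^s$ thus change by factors $e^{O(n\delta)}$. Since $n(x,\delta)=O(\ln(1/\delta))$, (H2) gives $\hat p_\delta\asymp p_\delta$ everywhere. Consequently

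$$
\ln\frac{p_\varepsilon}{\hat p_\varepsilon}=L(\hat G-G)+O(1),\qquad G=\frac1L\ln\frac{p_\delta}{p_\varepsilon},\quad \hat G=\frac1L\ln\frac{\hat p_\delta}{\hat p_\varepsilon}.
$$

By (H2), $G$ and $\hat G$ are bounded. Up to $o(1)$, $G-1$ is the ratio of the logarithmic expansion to the logarithmic contraction accumulated between the backward times $n(x,\delta)$ and $n(x,\varepsilon)$. The number of these steps is of order $L$.

The time $n(x,\delta)$ is within $O(1)$ of a stopping time for the backward itinerary in a Markov partition. By the Gibbs property of $\mu$ [18], the law of the itinerary after that time is at most a constant times its stationary law. So (H3) gives $G\to1+\chi/\chi'$ in $\mu$-probability.

For $\hat G$, discard a set of arbitrarily small measure. Decompose the rest into short unstable arcs of $f$, of fixed length, on which $|\omega|\ge c>0$. Such an arc meets the leaves of $\hat f$ at angles of order $\delta$.

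Sliding along those leaves maps it onto a stable arc of $\hat f$ of length of order $\delta$. It sends the conditional measure to one comparable with normalized length, and it changes $\hat G$ by $O(1/L)$. After $\hat n(x,\delta)$ backward steps of $\hat f$, this stable arc has length of order one, with bounded distortion. So (H3) gives $\hat G\to1+\chi_*/\chi_*'$ in $\mu$-probability.

The first integral in (10) is therefore $(\kappa+o(1))L$. The same argument applies to the second with the maps exchanged. Indeed, $\omega$ is continuous and $\hat\mu\to\mu$, so the set where $|\omega|<c$ also has small $\hat\mu$-measure. ∎

In terms of the generalized dimensions, defined by $Z_\varepsilon(q)=\varepsilon^{(q-1)d_q+o(1)}$ [20], Eq. (8) gives

$$
S_\varepsilon(q,1-q)=\varepsilon^{\,2+(q-1)d_q-q\hat d_{1-q}+o(1)} .
$$

With $\hat f=f^{-1}$, transversality is automatic. The orthogonality approximation for the relative Rényi dimensions in [9] is thus exact for the attractor and repeller of every smooth Anosov map of the torus. For nearby maps, Eq. (9) shows that the leading slope of $D_1$ against $\ln(1/\varepsilon)$ depends only on Lyapunov exponents. The size of the parameter change enters through the scale $\varepsilon\approx\delta$ at which the growth begins.

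In summary, two dissipative chaotic measures of analytic surface maps either share an arc of unstable manifold or become perfectly distinguishable at fine resolution. In the Hénon family the first case occurs only for equal parameters. We obtained rates only under uniform hyperbolicity, and the rate in (4) for Hénon attractors remains open. Our singularity theorem also does not treat the conservative and complex maps considered in [6, 7].

---

[1] H. Kantz, Phys. Rev. E **49**, 5091 (1994).

[2] C. Diks, W. R. van Zwet, F. Takens and J. DeGoede, Phys. Rev. E **53**, 2169 (1996).

[3] M. Muskulus and S. Verduyn-Lunel, Physica D **240**, 45 (2011).

[4] L. Diambra, *Divergence measure between chaotic attractors*, arXiv:nlin/0011027.

[5] J. Botvinick-Greenhouse, R. Martin and Y. Yang, arXiv:2412.00589.

[6] S. Cantat and R. Dujardin, *Random dynamics on real and complex projective surfaces*, arXiv:2006.04394.

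[7] R. Dujardin, *Polynomial automorphisms of $\mathbb C^2$ with the same equilibrium measure*, arXiv:2610.37600.

[8] S. Lamy, J. Algebra **239**, 413 (2001).

[9] V. Chigarev, A. Kazakov and A. Pikovsky, Chaos **31**, 083127 (2021).

[10] B. Host, Israel J. Math. **91**, 419 (1995).

[11] L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982).

[12] F. Ledrappier and L.-S. Young, Ann. of Math. **122**, 509 and 540 (1985).

[13] E. Bedford, M. Lyubich and J. Smillie, Invent. Math. **112**, 77 (1993).

[14] R. Mañé, P. Sad and D. Sullivan, Ann. Sci. École Norm. Sup. **16**, 193 (1983).

[15] R. Dujardin and C. Favre, *The dynamical Manin–Mumford problem for plane polynomial automorphisms*, arXiv:1405.1377.

[16] S. Friedland and J. Milnor, Ergodic Theory Dynam. Systems **9**, 67 (1989).

[17] M. Benedicks and L.-S. Young, Invent. Math. **112**, 541 (1993).

[18] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975).

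[19] M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977); J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge, 1993).

[20] Ya. Pesin, *Dimension Theory in Dynamical Systems* (Chicago, 1997).

[21] L.-S. Young, Trans. Amer. Math. Soc. **318**, 525 (1990); S. Gouëzel and C. Liverani, Ergodic Theory Dynam. Systems **26**, 189 (2006).
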